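\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fo}{\mathfrak o}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\begin{document}
\title{Parahoric types and integral cycles for $\GL(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aubert, Hasan and Plymen showed that $p$-adic $\GL(N)$ has parahoric types, and that these types account for the chamber homology of $\GL(3)$. We give short proofs of both results. The first rests on formal properties of covers. The second rests on explicit cocycles, and gives bases over $\Z$ without the Baum--Connes isomorphism.
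\end{abstract}

\section{Introduction}

Throughout, $F$ is a nonarchimedean local field with ring of integers $\fo$ and uniformizer $\varpi$, and $G=\GL(N)$ is the general linear group over $F$. Representations are smooth and complex. The representation rings of the parahoric subgroups attached to the faces of a chamber form a chain complex under induction. We write $h_*$ for its homology. This complex and the rotation $\Pi$ of the chamber determine the chamber homology $H_*=H_*(G;\beta^1G)$ of the enlarged building; see section 4.

Let $\fs=[M,\sigma]_G$ be an inertial class. An irreducible representation of a compact open subgroup is \emph{$\fs$-typical} if every irreducible representation of $G$ containing it has inertial support $\fs$. It is an \emph{$\fs$-type} if, in addition, it occurs in all of these. As in \cite{AHP}, the starting point is the following theorem of Bushnell and Kutzko \cite[\S\S1.3--1.5]{BK3}, \cite[8.3]{BK2}.

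\begin{thm}[Existence of covers]\label{covers}
Some product of maximal simple types contained in $\sigma$ has a $G$-cover $(J,\tau)$, and this cover is an $\fs$-type.
\end{thm}

We shall prove the two main results of \cite{AHP} in the following form.

\begin{thm}[Existence of parahoric types]\label{types}
Every cover as in Theorem \ref{covers} lies in a parahoric subgroup $K$ such that $\alpha=\Ind_J^K\tau$ is irreducible. Thus $(K,\alpha)$ is a parahoric $\fs$-type.
\end{thm}

\begin{thm}[Cycles for $\GL(3)$]\label{main}
Let $G=\GL(3)$. For each $\fs=[M,\sigma]_G$, the parahoric $\fs$-types give rise to the finitely many cycles of Table \ref{tab}. As $\fs$ varies, these cycles and their rotations generate $h_0\oplus h_1\oplus h_2$ over $\Z$. They determine $\Z$-bases of $H_{\rm ev}=\bigoplus_\fs H^\fs_{\rm ev}$ and $H_{\rm odd}=\bigoplus_\fs H^\fs_{\rm odd}$, and
\[
H^\fs_{\rm ev}\cong H^\fs_{\rm odd}\cong
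\begin{cases}
\Z&\text{if }M=\GL(3),\\
\Z^2&\text{if }M\cong\GL(2)\times\GL(1),\\
\Z^4&\text{if }M=\GL(1)\times\GL(1)\times\GL(1).
\end{cases}
\]
\end{thm}

In \cite{AHP}, the existence of parahoric types is proved by going through the construction of semisimple types, with its lattice sequences, endo-classes and intertwining formulas. Here the construction of the cover is never examined. The group $K$ comes from a composition series, and irreducibility comes from injectivity of the Jacquet map.

The completeness of the cycles is obtained in \cite{AHP} by comparing ranks, through the Baum--Connes isomorphism, the Chern character and periodic cyclic homology. We use only the split injectivity theorem of Kasparov and Skandalis \cite{KS} and Plymen's description of $C^*_r(G)$ \cite{P}. A family of cocycles, given by a one-line formula, then proves independence and generation together.

Sections 2 and 3 prove Theorem \ref{types}. Sections 4--8 prove Theorem \ref{main}, and the appendices put the two $K$-theoretic inputs in the form that we need.

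The cycles $\Sigma\rho$ and $\epsilon$ below, and the plan of testing cycles against $K$-theory, come from \cite{BHP,AHP}. The functor $i_K$ of section 2 is Dat's parahoric induction \cite{D}. Proposition \ref{ind}(a),(c) are close to results of Crisp \cite[\S1]{C}, and part (b) is a compact analogue of a theorem of Blondel \cite{Bl}. Our cocycles are a variant of Crisp's Jacquet restriction of chamber chains for $\mathrm{SL}(2)$. Nie \cite{N} and Yu--Yu \cite{YY} have recently constructed types and covers for all reductive groups. They too lift representations from a Levi subgroup by averaging over opposite unipotent groups; we do not use their results. Related $K$-theory computations for Bernstein blocks in rank one are in \cite{T}.

\section{General results on covers}

For a representation $\rho$ of a compact open subgroup $K$, put $\langle\rho,V\rangle=\dim\Hom_K(\rho,V)$, extended additively in $\rho$. Let $Q=MU$ be a parabolic subgroup with opposite $M\bar U$. Write $K_M$, $K_U$, $K_{\bar U}$ for the intersections of $K$ with $M$, $U$, $\bar U$. We call $K$ \emph{decomposed} if $K=K_UK_MK_{\bar U}$.

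A \emph{cover relative to $M$} is a $G$-cover $(J,\tau)$ of $(J_M,\tau_M)$, where $\tau_M=\tau|_{J_M}$. For every $Q$ with Levi factor $M$, it has the following properties \cite[8.1, 7.9]{BK2}.
\begin{itemize}
\item[(C1)] $J$ is decomposed, and $\tau$ is trivial on $J_U$ and $J_{\bar U}$.
\item[(C2)] For every representation $V$ of $G$, the projection $V\to V_U$ maps the $\tau$-isotypic subspace bijectively onto the $\tau_M$-isotypic subspace.
\end{itemize}
It is also a cover relative to every larger Levi subgroup \cite[8.5]{BK2}.

We need one fact about a maximal simple type $(J',\lambda)$ contained in a supercuspidal representation $\sigma'$ of $\GL(n)$ \cite[\S\S5.5, 6.1, 6.2]{BK1}.
\begin{itemize}
\item[(S)] There is a subfield $E\subset\mathrm M_n(F)$ of degree $n$ such that $\fo_E^\times\subset J'$, the group $E^\times$ normalizes $(J',\lambda)$, and the intertwining set of $\lambda$ is $E^\times J'$. The representation $\sigma'$ is compactly induced from an extension of $\lambda$ to $E^\times J'$. It contains $\lambda$ once, and the number of its unramified self-twists is the residue degree of $E/F$.
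\end{itemize}
(Here $E$ is the unramified extension of degree $n/[F[\beta]:F]$ of the field $F[\beta]$ of \cite{BK1}.)

Let $\cH(K)$ be the Hecke algebra of $K$. Let $u$ and $\bar u$ be the Haar probability measures on $K_U$ and $K_{\bar U}$; they commute with $K_M$. For a finite-dimensional representation $\eta$ of $K_M$, put
\[
i_K\eta=\cH(K)\,u\bar u\otimes_{\cH(K_M)}\eta .
\]
This is additive in $\eta$. If $\eta=\cH(K_M)e$ for an idempotent $e$, then $i_K\eta$ is the left ideal $\cH(K)u\bar ue$.

\begin{prop}\label{ind}
\begin{itemize}
\item[(a)] If $K$ is decomposed, then $(i_K\eta)^{K_U}\cong\eta$.
\item[(b)] Let $(J,\tau)$ be a cover relative to $M$ with $J\subset K$, and put $\eta=\Ind_{J_M}^{K_M}\tau_M$. Then $\Ind_J^K\tau\cong i_K\eta$. In particular, this representation depends only on $\eta$.
\item[(c)] If in {\rm(b)} the group $K$ is decomposed and $\eta$ is irreducible, then $\Ind_J^K\tau$ is irreducible.
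\end{itemize}
\end{prop}

\begin{proof}
(a) We may assume $\eta=\cH(K_M)e$. The map $f\mapsto uf\bar u$ is a bijection from $\cH(K_M)$ to $u\cH(K)\bar u$. Hence $u\cH(K)u\bar ue=u\cH(K_M)e\bar u\cong\eta$.

(b) Let $e\in\cH(J_M)$ be a minimal projection belonging to $\tau_M$. By (C1), its product $p$ with the Haar probability measures of $J_U$ on the left and $J_{\bar U}$ on the right is a minimal projection of $\cH(J)$ belonging to $\tau$. Note that $up\bar u=u\bar ue$.

A vector $v$ has the same image in $V_U$ as $uv$. So (C2), applied to $V=\cH(G)$, shows that left multiplication by $u$ is injective on $p\cH(K)$. The same holds for $\bar u$. Taking adjoints, right multiplication by $u$ or $\bar u$ is injective on the finite-dimensional space $\cH(K)p$. An element $x$ of this space orthogonal to $\cH(K)up$ satisfies $xu=0$, so it is zero. Therefore
\[
\Ind_J^K\tau=\cH(K)p=\cH(K)up\cong\cH(K)up\bar u=i_K\eta .
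\]

(c) Each irreducible summand of $\cH(K)p$ contains $\tau$, so it has nonzero $K_U$-fixed vectors by the injectivity just proved. By (a) there is only one summand.
\end{proof}

\section{Lattice chains and parahoric types}

Let $(J,\tau)$ be as in Theorem \ref{covers}. Write $F^N=\bigoplus Y_i$, $M=\prod\GL(Y_i)$ and $J_M=\prod J^i$. Let $E_i$ be the field given by (S) for the $i$th factor.

\begin{lem}\label{chain}
The group $J$ lies in a decomposed parahoric subgroup $K$. This group is the stabilizer of a lattice chain, each of whose successive quotients is a simple $\fo[J^i]$-module coming from a single $Y_i$.
\end{lem}

\begin{proof}
For $i\ne j$ put $X_{ij}=\{x\in\Hom(Y_j,Y_i):1+x\in J\}$, a compact additive group. Let $X_{ii}$ be the additive span of $J^i$. It is a bounded ring, and it contains $\fo$ because $J^i\supset\fo^\times$.

The group $J$ is generated by $J_M$ and the groups $1+X_{ij}$. Indeed, let $U'$ be an intersection of unipotent radicals of parabolic subgroups with Levi factor $M$. For any such radical $U$ we have $U'=(U'\cap U)(U'\cap\bar U)$. By (C1) and uniqueness in $UM\bar U$, both factors of an element of $J\cap U'$ lie in $J$. Repeating this reduces us to single blocks.

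Next, $R=\bigoplus_{i,j}X_{ij}$ is a ring. Conjugation by $J_M$ shows that $X_{ij}$ is stable under $X_{ii}$ and $X_{jj}$. Commutators give $X_{ij}X_{jk}\subset X_{ik}$ for distinct $i,j,k$. Finally, (C1) for a parabolic subgroup stabilizing $Y_i$ shows that the $(i,i)$-block of any element of $J$ lies in $J^i$. Applying this to $(1+x)(1+y)$ gives
\begin{equation}\label{unit}
1+xy\in J^i\qquad(x\in X_{ij},\ y\in X_{ji},\ i\ne j).
\end{equation}

The ring $R$ is bounded, so it stabilizes a lattice $\Lambda$. Take a composition series of the $R$-module $\Lambda/\varpi\Lambda$ and extend it periodically to a lattice chain. Its stabilizer $K$ is parahoric and contains $J$. Since $R$ contains the projections onto the $Y_i$, the lattices split along the $Y_i$, and so does each simple quotient $S=\bigoplus S_i$.

Suppose $0\ne v\in S_i$ and $S_j\ne0$ with $j\ne i$. By simplicity there is $y\in X_{ji}$ with $yv\neq0$, and then $x\in X_{ij}$ with $xyv=-v$. This contradicts (\ref{unit}). So $S=S_i$ for a single $i$.

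It follows that the off-diagonal blocks of an element of $K$ act as zero on every $S$. They therefore lie in the radical of the hereditary order of the chain, and the diagonal blocks are units. Block Gaussian elimination gives $K=K_UK_MK_{\bar U}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
Take $K$ as in Lemma \ref{chain}. By (S), an element of the compact group $K_M$ which intertwines $\tau_M$ lies in $J_M$. So $\eta=\Ind_{J_M}^{K_M}\tau_M$ is irreducible. By Proposition \ref{ind}(c), so is $\alpha$. It is an $\fs$-type by Frobenius reciprocity.
\end{proof}

We record the shape of $K_M$. By (S), the $J^i$-stable lattices are exactly the $\fo_{E_i}$-lattices in the $E_i$-line $Y_i$. So the chain induced on $Y_i$ consists of all of these, and has period $e(E_i/F)$. In particular, $\prod E_i^\times$ normalizes $K_M$ and fixes the class of $\eta$.

\section{Chamber homology groups}

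From now on $N=3$, and $G^0$ is the subgroup of matrices with unit determinant. Extend the standard basis $v_0,v_1,v_2$ by $v_{n+3}=\varpi v_n$. Put
\[
\Lambda_n=\fo v_n+\fo v_{n+1}+\fo v_{n+2},\qquad \Pi v_n=v_{n+1}.
\]
With indices modulo $3$, let $L_i$ be the stabilizer of $\Lambda_i$, let $P_i=L_i\cap L_{i+1}$, and let $I=L_0\cap L_1\cap L_2$. The groups $h_n$ are the homology groups of
\[
C_2=R(I)\longrightarrow C_1=\bigoplus_iR(P_i)\longrightarrow C_0=\bigoplus_iR(L_i),
\]
where $\partial y=\sum_i\Ind^{P_i}y$ for $y\in R(I)$, and $\partial y=\Ind^{L_{i+1}}y-\Ind^{L_i}y$ for $y\in R(P_i)$. Conjugation by $\Pi$ is a chain map with $\Pi^3=1$. We put $\Sigma=1+\Pi+\Pi^2$ and $\gamma(y)=\Ind^{L_0}y$.

As in \cite[\S3]{AHP}, $H_*$ is the homology of the total complex with terms $C_n\oplus C_{n-1}$ and differential $(y,z)\mapsto(\partial y-(1-\Pi)z,-\partial z)$. So there are exact sequences
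\begin{equation}\label{wang}
0\longrightarrow h_n/(1-\Pi)h_n\longrightarrow H_n\longrightarrow h_{n-1}^{\Pi}\longrightarrow0 .
\end{equation}

Fix $M=\GL(Fv_0)\times\GL(Fv_1+Fv_2)$, and let $Q=MU$ be the stabilizer of $Fv_0$. The groups $P_0$, $L_0$, $L_1$ have the same intersection $M_0$ with $M$, and $P_0$ is decomposed. Let $s\in P_2$ exchange $v_0$ and $v_1$ and fix $v_2$. Then $m=s\Pi$ lies in $M$: it fixes $v_0$, and sends $v_1$ to $v_2$ and $v_2$ to $\varpi v_1$.

\subsection{Two sources of cycles}

\begin{lem}\label{edge}
Let $(J,\tau)$ be a cover relative to $M$ with $J\subset P_0$. Let $\eta$ be a summand of $\Ind_{J_M}^{M_0}\tau_M$, and put $\rho=i_{P_0}\eta$. Then $\partial\rho=(\Pi-1)\gamma(\rho)$. Hence $\Sigma\rho$ is a cycle.
\end{lem}

\begin{proof}
Let $L=L_0$ or $L_1$. Let $u,\bar u$ be the measures for $P_0$, and $u_L,\bar u_L$ those for $L$. Since $u_L\bar u_Le=u_L(u\bar ue)\bar u_L$, the representation $i_L\eta$ is a subquotient of $\Ind^L_{P_0}i_{P_0}\eta$ for every $\eta$. By Proposition \ref{ind}(b), the two are isomorphic when $\eta$ is the whole of $\Ind_{J_M}^{M_0}\tau_M$. Counting dimensions, they are isomorphic for each summand.

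The element $\mathrm{diag}(\varpi,1,1)$ is central in $M$ and lies in $\Pi L_0$. Conjugation by it gives $i_{L_1}\eta=\Pi\,i_{L_0}\eta$, which is the assertion.
\end{proof}

\begin{lem}\label{words}
Let $\alpha_w\in R(I)$ be indexed by the rearrangements $w$ of a three-letter word. Assume that
\begin{equation}\label{hyp}
\Pi\alpha_{xyz}=\alpha_{zxy},\qquad \Ind^{P_2}\alpha_{xyz}=\Ind^{P_2}\alpha_{yxz}.
\end{equation}
Then $\rho^x=\Ind^{P_0}\alpha_{xyz}$ depends only on $x$, the chain $\gamma=\gamma(\alpha_w)$ is independent of $w$, and
\begin{equation}\label{bd}
\partial\alpha_{xyz}=\rho^x+\Pi\rho^y+\Pi^2\rho^z,\qquad \partial\rho^x=(\Pi-1)\gamma .
\end{equation}
Hence $\rho^x-\rho^y$ is a cycle, and $(1-\Pi)(\rho^x-\rho^y)=\partial(\alpha_{xyz}-\alpha_{yxz})$.
\end{lem}

\begin{proof}
Rotating (\ref{hyp}) shows that $\Ind^{P_0}\alpha_w$ is unchanged when the last two letters are exchanged. As $L_0$ contains $P_0$ and $P_2$, the chain $\gamma(\alpha_w)$ is unchanged by two transpositions which generate $S_3$. The formulas follow from $\Ind^{P_i}=\Pi^i\Ind^{P_0}\Pi^{-i}$ and $\Ind^{L_1}=\Pi\Ind^{L_0}\Pi^{-1}$.
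\end{proof}

\subsection{Cocycles}

Put $M^0=M\cap(\fo^\times\times\GL(2)^0)$. The group $G^0$ is transitive on $(F^3\setminus0)/\fo^\times$, and the stabilizer of the class of $v_0$ is $M^0U$. An admissible representation $\omega$ of $M^0$ thus defines an equivariant bundle on this space. Let $W_n=W_n(\omega)$ be its space of smooth sections over $\Lambda_n\setminus\Lambda_{n+1}$.

The group $P_n$ is transitive on this set, and $\Pi^nm^{-n}\in G^0$ takes $v_0$ to $v_n$. Therefore
\begin{equation}\label{W}
W_0(\omega)=\Ind_{P_0\cap Q}^{P_0}\omega,\qquad W_n(\omega)\cong\Pi^nW_0({}^{m^{-n}}\omega).
\end{equation}
The sum $W_0\oplus W_1$ consists of the sections over $\Lambda_0\setminus\Lambda_2$, so it is a representation of $P_2$. For $y_i\in R(P_i)$ define
\begin{equation}\label{cocycle}
\phi_\omega(y_0+y_1+y_2)=\langle y_0,W_0\rangle+\langle y_1,W_1\rangle-\langle y_2,W_0\oplus W_1\rangle .
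\end{equation}
Frobenius reciprocity gives $\phi_\omega\circ\partial=0$, so $\phi_\omega$ is a homomorphism $h_1\to\Z$. By Proposition \ref{ind}(a),
\begin{equation}\label{frob}
\langle i_{P_0}\eta,W_0\rangle=\langle\eta,\omega\rangle .
\end{equation}

Suppose that $\omega$ is the restriction of a representation $\pi$ of $M$, and put $V=\Ind_Q^G\pi$. Then $W_n\cong\Pi^nW_0$. The restriction of $V$ to $L_0$ is the space of sections over $\Lambda_0\setminus\Lambda_3$, namely $W_0\oplus W_1\oplus W_2$. Hence, for $\rho\in R(P_0)$ and for $\alpha_w$ as in Lemma \ref{words},
\begin{align}
\phi_\pi(\rho)&=\langle\rho,W_0\rangle,\qquad
\phi_\pi(\Sigma\rho)=3\langle\rho,W_0\rangle-\langle\rho,V\rangle,\label{eval}\\
\langle\alpha_{xyz},V\rangle&=\phi_\pi(\rho^x)+\phi_\pi(\rho^y)+\phi_\pi(\rho^z).\label{sum}
\end{align}

\subsection{The list of cycles}

Let $a,b,c$ be distinct characters of $\fo^\times$, extended to $F^\times$ trivially on $\varpi$. Let $\sigma$ denote a unitary supercuspidal representation of $\GL(3)$ or $\GL(2)$. We call $\sigma$ ramified or unramified according to the field $E$ in (S). We write $\times$ for parabolic induction and $\St_n$ for the Steinberg representation.

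Table \ref{tab} has one row for each component $\Theta$ of the tempered dual, named by one of its members. The row contains the $0$-cycle $\gamma_\Theta=\gamma(\alpha_\Theta)$ and the chains in the last column. Its entries are defined in sections 5--7, and the integers $\nu,r$ in appendix B. Every representation occurring in these chains is a constituent of a representation induced from an $\fs$-type, and so is $\fs$-typical.

\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\hline
$\fs$&$\Theta$&$(K_\Theta,\alpha_\Theta)$&$(\nu,r)$&$1$-cycles; $2$-cycle\\
\hline
$\sigma$, unramified&$\sigma$&$(L_0,\alpha)$&$(3,0)$&\\
\hline
$\sigma$, ramified&$\sigma$&$(I,\alpha)$&$(1,0)$&\\
\hline
$a\otimes\sigma$, unramified&$a\times\sigma$&$(P_0,\alpha)$&$(1,1)$&$\Sigma\alpha$\\
\hline
$a\otimes\sigma$, ramified&$a\times\sigma$&$(I,\alpha)$&$(1,1)$&$\rho^a-\rho^*$\\
\hline
$aaa$&$a\St_3$&$(I,\alpha_{aaa})$&$(1,0)$&\\
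&$a\times a\St_2$&$(P_0,\xi)$&$(1,1)$&$\Sigma\xi$\\
&$a\times a\times a$&$(L_0,a\circ\det)$&$(3,0)$&\\
\hline
$abb$&$a\times b\St_2$&$(I,\alpha_{abb})$&$(1,1)$&$\rho^a-\rho^b$\\
&$a\times b\times b$&$(P_0,\xi)$&$(1,1)$&$\Sigma\xi$\\
\hline
$abc$&$a\times b\times c$&$(I,\alpha_{abc})$&$(1,2)$&$\rho^a-\rho^c,\ \rho^b-\rho^c$; $\epsilon$\\
\hline
\end{tabular}
\caption{The cycles.}\label{tab}
\end{table}

The next three sections prove the following statement.

\begin{prop}\label{check}
For each $\fs$:
\begin{itemize}
\item[(i)] $\alpha_\Theta$ occurs once in the members of $\Theta$, and does not occur in the components listed above $\Theta$ for the same $\fs$;
\item[(ii)] if $K_\Theta\ne L_0$, then $\partial\Ind^{P_0}\alpha_\Theta=(\Pi-1)\gamma_\Theta$;
\item[(iii)] the listed chains are cycles, and there are cocycles $\phi_\omega$ whose values on the listed $1$-cycles form a square matrix of determinant $\pm1$.
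\end{itemize}
\end{prop}

Multiplicities are constant on $\Theta$, so it suffices to check (i) on the named members.

\section{Supercuspidal Bernstein components}

Let $(K,\alpha)$ be the type of Theorem \ref{types} for a supercuspidal representation $\sigma$ of $\GL(3)$. It occurs once in $\sigma$, by (S). After conjugation, $K=L_0$ if $\sigma$ is unramified and $K=I$ if $\sigma$ is ramified. In the second case $\Pi\in\varpi_EI$, so $\Pi\alpha=\alpha$, and (ii) follows. There are no higher cycles to check.

\section{Components attached to a maximal Levi subgroup}

Let $\pi=a\otimes\sigma$, $\fs=[M,\pi]_G$ and $V=a\times\sigma$. In each period, the chain of Lemma \ref{chain} has one quotient from the first block and $e(E/F)$ from the second. After conjugation by an element of $M$, we have $K=P_0$ if $\sigma$ is unramified and $K=I$ if it is ramified.

By the geometric lemma, $V_U$ is an unramified twist of $\pi$. So (C2), (S), Proposition \ref{ind}(b) and (\ref{frob}) give
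\begin{equation}\label{one}
\langle\alpha,V\rangle=1=\langle\alpha,W_0(\pi)\rangle .
\end{equation}
This proves (i).

\emph{The unramified case.} Lemma \ref{edge} gives (ii) and the cycle $\Sigma\alpha$. By (S), $\sigma$ is induced from the subgroup $F^\times\GL(2)^0$ of index two. Hence $\pi|_{M^0}=\omega\oplus{}^{m^{-1}}\omega$ for some $\omega$. By (\ref{one}), the only copy of $\Pi^2\alpha$ in $V$ lies in $W_2(\pi)$. So the last term of (\ref{cocycle}) vanishes for $\phi_\omega(\Sigma\alpha)$, and (\ref{W}) gives
\[
\phi_\omega(\Sigma\alpha)=\langle\alpha,W_0(\omega)\rangle+\langle\alpha,W_0({}^{m^{-1}}\omega)\rangle=\langle\alpha,W_0(\pi)\rangle=1 .
\]

\emph{The ramified case.} With a dummy letter $*$, put $\alpha_{a**}=\alpha$, $\alpha_{*a*}=\Pi\alpha$ and $\alpha_{**a}=\Pi^2\alpha$. We have $m\in\varpi_EI_M$, so $m$ fixes $\Ind_{J_M}^{I_M}\tau_M$. The cover $(J,\tau)$ and its conjugate by $m=s\Pi$ both lie in $P_2$. By Proposition \ref{ind}(b) they induce the same representation of $P_2$. As $s\in P_2$, this says that $\Ind^{P_2}\alpha=\Ind^{P_2}\Pi\alpha$.

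Thus Lemma \ref{words} applies, and gives (ii) and the cycle $\rho^a-\rho^*$. By (\ref{one}) and (\ref{sum}), $\phi_\pi(\rho^a)=1$ and $\phi_\pi(\rho^*)=0$. This proves (iii).

\section{Principal series in $\GL(3)$}

\subsection{The types}

Let $T$ be the diagonal torus. A word $w=xyz$ in characters of $\fo^\times$ defines a character of $T\cap I$, and its rearrangements define the same inertial class $\fs$.

Every rearrangement has a cover contained in $I$. Indeed, Lemma \ref{chain} and conjugation by a monomial matrix give such a cover for one of them. Conjugation by $\Pi$ rotates the word. Inverse transposition in the antidiagonal preserves $I$ and $T$, and together with complex conjugation it reverses the word.

Let $\alpha_w$ be the representation of $I$ induced from such a cover. By Proposition \ref{ind}, it is irreducible, it is independent of the cover, and it determines $w$. The relations (\ref{hyp}) hold: for the second, apply Proposition \ref{ind}(b) in $P_2$ to a cover of $yxz$ and to the $s$-conjugate of a cover of $xyz$. So Lemma \ref{words} applies.

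These covers are also covers relative to $M$. If $(J,\tau)$ covers $xyz$, then $\rho^x=i_{P_0}\Ind_{J_M}^{M_0}\tau_M$, and the subgroup $\fo^\times\times1$ acts on $\tau_M$ by $x$. From (\ref{frob}) and (\ref{sum}) we obtain, for $\pi=x\otimes\pi'$ and $V=\Ind_Q^G\pi$,
\begin{equation}\label{delta}
\phi_\pi(\rho^y)=0\quad(y\ne x),\qquad \phi_\pi(\rho^x)=1\quad\text{if }\langle\alpha_w,V\rangle=1 .
\end{equation}

Now take the word $abb$, allowing $a=b$ in this paragraph. By (C1), $\tau_M$ is the restriction of the character $\eta_0=a\otimes(b\circ\det)$ of $M_0$. Thus
\[
\xi=i_{P_0}\eta_0
\]
is a summand of $\rho^a$, and Lemma \ref{edge} applies to it. It is irreducible by the argument of Proposition \ref{ind}(c).

Lemmas \ref{edge} and \ref{words} have now given (ii) and all the listed $1$-cycles. It remains to compute multiplicities and to construct $\epsilon$.

\subsection{The case $aaa$}

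After a twist we may take $a=1$. Then $\alpha_{aaa}$ and $\xi$ are trivial, because in each case $u\bar ue$ is the Haar measure of the group. The spaces of vectors fixed by $I$, $P_0$, $L_0$ have dimensions $(1,0,0)$ in $\St_3$, $(3,1,0)$ in $1\times\St_2$, and $(6,3,1)$ in $1\times1\times1$. This is (i).

Take $\pi$ trivial. Since $P_0$ has two orbits on the projective plane, (\ref{eval}) gives $\phi_\pi(\Sigma\xi)=3-2=1$.

\subsection{The case $abb$}

Let $\pi$ be $\pi_1=a\otimes b\St_2$ or $a\otimes(b\circ\det)$. By the geometric lemma and (C2), $\alpha_{abb}$ occurs once in $V$. By (\ref{delta}), $\langle\rho^a,W_0\rangle=1=\langle\rho^a,V\rangle$. So the summand $\xi$ of $\rho^a$ can occur in $V$ only inside $W_0$, and
\[
\langle\xi,V\rangle=\langle\xi,W_0\rangle=\langle\eta_0,\pi\rangle .
\]
This number is $0$ for the first choice of $\pi$ and $1$ for the second. Adding, $\xi$ occurs once in $a\times b\times b$. This proves (i).

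For $\pi_2=b\otimes(a\times b)$ we have $\langle\xi,V\rangle=1$, while $\langle\xi,W_0\rangle=0$ by (\ref{delta}). Thus
\[
\phi_{\pi_1}(\rho^a-\rho^b)=1,\qquad\phi_{\pi_1}(\Sigma\xi)=0,\qquad\phi_{\pi_2}(\Sigma\xi)=-1 .
\]

\subsection{The case $abc$}

By the geometric lemma and (C2), each $\alpha_w$ occurs once in $a\times b\times c$. By (\ref{delta}), the cocycles of $a\otimes(b\times c)$ and $b\otimes(a\times c)$ take the identity matrix of values on $\rho^a-\rho^c$ and $\rho^b-\rho^c$. Finally, (\ref{bd}) shows that
\[
\epsilon=\epsilon_\fs=\sum_{g\in S_3}\mathrm{sgn}(g)\,\alpha_{g(abc)}
\]
is a cycle, and it is fixed by $\Pi$. The $\alpha_w$ are distinct irreducible representations. So the $\epsilon_\fs$ are linearly independent, and each is indivisible in $R(I)$.

This completes the proof of Proposition \ref{check}.

\section{Completeness of the cycles}

Put $\cB=C^*_r(G^0)=\bigoplus_\fs\cB^\fs$. Appendix A provides a $C^*$-algebra $D$ with
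\[
K_1(D)=h_1,\qquad 0\to h_0\to K_0(D)\to h_2\to0,
\]
and a map $\mu:K_*(D)\to K_*(\cB)$ with a left inverse $\mu'$. A cycle made of $\fs$-typical representations has a lift whose image under $\mu$ lies in $K_*(\cB^\fs)$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Degree one.} By appendix B, $K_1(\cB^\fs)$ is free, and its rank is the number of $1$-cycles listed for $\fs$. By Proposition \ref{check}(iii), the homomorphisms $\phi_\omega\circ\mu'$ take a matrix of determinant $\pm1$ on the images of these cycles. So the images form a basis of $K_1(\cB^\fs)$. Since $\mu$ is injective, the listed $1$-cycles form a basis of $h_1$.

\emph{Degrees zero and two.} Let $S\subset h_0$ be spanned by the classes $\Pi^k\gamma_\Theta$ with $0\le k<\nu$. By appendix B and the triangularity in Proposition \ref{check}(i), these classes are independent. Moreover $K_0(\cB)/\mu(S)$ is free, with one generator $b_\fs$ for each $\fs$ of the form $abc$. Consider the surjections
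\[
K_0(\cB)/\mu(S)\xrightarrow{\ \mu'\ }K_0(D)/S\longrightarrow h_2 .
\]
The cycle $\epsilon_\fs$ is typical, so it is the image of a multiple of $b_\fs$. It is indivisible, so this multiple is $\pm b_\fs$. The $\epsilon_\fs$ are independent, so the composite is injective. Hence $S=h_0$, and the $\epsilon_\fs$ form a basis of $h_2$.

\emph{The total complex.} The rotation $\Pi$ permutes the basis of $h_0$ in orbits of length $\nu$, by Proposition \ref{check}(ii). It acts trivially on $h_1$, by Lemma \ref{words}, and on $h_2$. Each listed cycle $z$ gives a cycle $(z,0)$ of the total complex, and a second cycle $z^\sharp$ of the opposite parity:
\[
\begin{array}{l|l}
z&z^\sharp\\ \hline
\gamma_\Theta,\ K_\Theta=L_0&(0,\Sigma\gamma_\Theta)\\
\gamma_\Theta,\ K_\Theta\ne L_0&(-\Ind^{P_0}\alpha_\Theta,\ \gamma_\Theta)\\
\Sigma\alpha,\ \Sigma\xi,\ \epsilon&(0,z)\\
\rho^x-\rho^y&(\alpha_{xyw}-\alpha_{yxw},\ z)
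\end{array}
\]
In the last line, $w$ is the remaining letter. The $z$ form a basis of the coinvariants of $h_*$. The second entries of the $z^\sharp$ form a basis of the invariants. By (\ref{wang}), the cycles $(z,0)$ and $z^\sharp$ form a basis of $H_*$.

Let $H^\fs_*$ be spanned by those listed for $\fs$. Each listed cycle contributes one even and one odd generator. Table \ref{tab} lists one cycle when $\fs$ is supercuspidal, two when $\fs$ is attached to a maximal Levi subgroup, and four in each principal series case.
\end{proof}

The groups $H^\fs_*$ are those of \cite[Appendix B]{AHP}. They are defined there as the inverse images of the summands $HP_*(\cH(G)^\fs)\cong K_*(C^*_r(G)^\fs)\otimes\C$ under the isomorphism $H_*\otimes\C\cong HP_*(\cH(G))$ of \cite{HN,S}. That map is assembled from the inclusions $\cH(K)\subset\cH(G)$ of cell stabilizers and from conjugation by $\Pi$. The matrix block of an $\fs$-typical representation lies in the ideal $\cH(G)^\fs$, so our $H_*^\fs$ lies in the corresponding inverse image. Our groups are free and add up to $H_*$, so the two definitions agree.

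Two points of comparison with \cite{AHP} should be noted. First, $\Pi$ does not act trivially on $h_0$. So the identification of $H_{\rm ev}$ and $H_{\rm odd}$ with $h_0\oplus h_1\oplus h_2$ must be read with $h_0$ replaced by its coinvariants and its invariants, respectively. Second, equality of ranks does not imply generation. In the case $abc$, formula (\ref{eval}) shows that the invariant cycles $\Sigma\rho^a,\Sigma\rho^b,\Sigma\rho^c$ span a subgroup of index $3$ in the $\fs$-part of $h_1$. This is why we use the differences $\rho^x-\rho^y$.

\appendix
\section{Chamber homology and $K$-theory}

The group $G^0$ acts on the reduced building, preserving the colours $0,1,2$ of the vertices, and it is transitive on chambers. Let $\mathcal K$ be the algebra of compact operators on $\ell^2$ of the set of simplices. Put $\E=\{t\in\mathbb R^3:t_0+t_1+t_2=1\}$.

The Kasparov--Skandalis algebra $\mathcal P\subset C_0(\E,\mathcal K)$ consists of the functions with the following property: the matrix entry at two simplices vanishes on $\{t_i\ge0\}$ unless the simplices share a vertex of colour $i$. The inclusion, followed by Bott periodicity, defines the Dirac element $\mathsf d\in KK^{G^0}(\mathcal P,\C)$. We use this theorem of \cite{KS}:
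\begin{quote}
\emph{There is an element $\mathsf b\in KK^{G^0}(\C,\mathcal P)$ with $\mathsf d\otimes_\C\mathsf b=1_{\mathcal P}$.}
\end{quote}
See also \cite{EM} for this description of $\mathcal P$ and $\mathsf d$. By descent, the inclusion
\[
\mathcal P\rtimes_rG^0\subset C_0(\E,\mathcal K)\rtimes_rG^0\cong C_0(\E,\mathcal K\otimes\cB)
\]
is split injective on $K$-theory.

The rank one projection onto the standard chamber $\Delta$ is a multiplier of both algebras. It is full, since every simplex lies in a translate of $\Delta$. The chambers $\Delta$ and $g\Delta$ share their vertex of colour $i$ exactly when $g\in L_i$. Put $f(t)=\{i:t_i\ge0\}$ and $G_f=\bigcap_{i\in f}L_i$. Compression by the projection then turns the inclusion into
\[
D=\{x\in C_0(\E,\cB):x(t)\in C^*(G_{f(t)})\text{ for all }t\}\ \subset\ C_0(\E,\cB).
\]
With Bott periodicity, this gives the split injection $\mu$ of section 8.

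Partition $\E$ into the sets $\E_f=\{t:f(t)=f\}$. If $|f|=j+1$, then $\E_f$ is the product of a closed $j$-simplex and $\mathbb R^{2-j}$. Let $D_j$ be the ideal of functions vanishing on the $\E_f$ with $|f|>j+1$. For each $f$, the algebra $D$ contains
\begin{equation}\label{sub}
C_0\bigl(\{t:t_i<0\text{ for }i\notin f\}\bigr)\otimes C^*(G_f).
\end{equation}
It follows that $D_j/D_{j-1}=\bigoplus_{|f|=j+1}C_0(\E_f,C^*(G_f))$. This algebra has $K$-group $C_j$ in the parity of $j$, and $0$ in the other parity.

By naturality for the subalgebras (\ref{sub}), the boundary maps are induction maps multiplied by the corresponding boundary maps for $C_0(\E)$. The latter are the incidence numbers of the triangle. So, for suitable orientations, the boundary maps are $\partial$. The six-term sequences of $D_0\subset D_1\subset D_2=D$ now give $K_1(D)=h_1$ and the exact sequence $0\to h_0\to K_0(D)\to h_2\to0$. Each $\E_{\{i\}}$ is an open disc in $\E$, so on $h_0$ the map $\mu$ is induced by the inclusions $C^*(L_i)\subset\cB$.

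Finally, replace each $C^*(G_f)$ by the sum of its $\fs$-typical matrix blocks. This defines a subalgebra of $D$ contained in $C_0(\E,\cB^\fs)$. The same computation applies to it, with the subcomplex of $\fs$-typical chains. Hence an $\fs$-typical cycle has a lift which $\mu$ sends into $K_*(\cB^\fs)$.

\section{The formula for the rank}

By \cite{P}, the tempered dual of $G$ is Hausdorff. Each component $\Theta$ is obtained by inducing the unitary unramified twists of a discrete series representation of a Levi subgroup, and is a product of symmetric powers of circles. Correspondingly $\cA=C^*_r(G)=\bigoplus_\Theta\cA_\Theta$. The discrete series of $\GL(n)$ consists of the generalized Steinberg representations, which gives the list in Table \ref{tab}.

We have $\cA=\cB\rtimes\langle\Pi\rangle$, and the dual action of the circle $\T$ is twisting by unramified characters. It preserves each $\cA_\Theta$. So $\cB=\bigoplus\cB_\Theta$ with $\cA_\Theta=\cB_\Theta\rtimes\Z$. We write $\cB^\fs$ for the sum over the components with inertial support $\fs$. Takai duality and the Green--Julg theorem give $K_*(\cB_\Theta)\cong K_*^\T(\cA_\Theta)$, with $\Pi$ acting as multiplication by a generator of the character group of $\T$.

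The class $\mu(\gamma_\Theta)$ is represented by a minimal projection of $C^*(K_\Theta)$ belonging to $\alpha_\Theta$. Its component $p\in\cB_\Theta$ has rank one in every member of $\Theta$, by Proposition \ref{check}(i). So $p$ is full in $\cA_\Theta$, and $p\cA_\Theta p=C(\Theta)$. Hence
\[
K_*(\cB_\Theta)\cong K^*_\T(\Theta),\qquad [p]\mapsto1 .
\]

Let $\mu_\nu\subset\T$ be the group of $\nu$th roots of unity. For the pair $(\nu,r)$ in Table \ref{tab}, the space $\Theta$ is $\T$-homotopy equivalent to $(\T/\mu_\nu)\times\T^r$, with trivial action on $\T^r$. There are three cases.
\begin{itemize}
\item For a discrete series representation, $\Theta=\T/\mu_\nu$, where $\nu$ counts the unramified self-twists. This is $1$ for $a\St_3$, and is given by (S) for $\sigma$.
\item The space $\Sym^3\T$ retracts equivariantly onto the circle $\T/\mu_3$ of equilateral triples. To see this, equalize the three gaps linearly while keeping the product fixed.
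\item In every other case, some $\GL(1)$ factor has a character which occurs only once. Its twisting parameter splits off a free factor $\T$. The remaining factor is a circle, the M\"obius band $\Sym^2\T$, or $\T^2$.
\end{itemize}
Thus $K_*(\cB_\Theta)\cong\Z[\Pi]/(\Pi^\nu-1)\otimes K^*(\T^r)$. In other words, $K_1(\cB_\Theta)\cong\Z^r$, and $K_0(\cB_\Theta)$ is free on the classes $\Pi^k[p]$ for $0\le k<\nu$, together with one Bott class when $r=2$. This is what was used in section 8.

Forgetting the action gives $K_0(\cA_\Theta)\cong K_1(\cA_\Theta)\cong\Z^{2^r}$. The row of $\Theta$ has $2^r$ cycles, so we also recover the isomorphisms $H^\fs_{\rm ev}\cong K_0(\cA^\fs)$ and $H^\fs_{\rm odd}\cong K_1(\cA^\fs)$.

\end{document}
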